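# Nonlinear Stability of Exact Phase Patterns of Oscillators on a Two-dimensional Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that exact target patterns of the discrete complex Ginzburg-Landau (CGL) equation, with a phase shift between the two sublattices, are nonlinearly stable on the infinite square lattice in an explicit open set of parameters. They are unstable outside its closure. We also derive nonlinear stability criteria for spiral patterns on finite lattices with defects and for weakly nonlinear van der Pol oscillators.

## 1 Introduction

The CGL equation describes oscillatory media close to a Hopf bifurcation, and target and spiral patterns are among its most familiar solutions [1]. For its discrete version on the square lattice, Yokoi, Yamada and Nozaki [2] constructed such patterns exactly, by arranging the phases $0$ and $\pi$ so that the inputs from the four neighbors cancel. Their stability analysis is linear, does not include the defects that spirals need, and requires an exact equality among the coefficients. They left the stability of the corresponding van der Pol patterns open.

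The underlying two-color patterns were classified in [3]. States with cancelling inputs are also known as decoupled states, and it is known that their clusters can be shifted in phase independently [4, 5]. Salova and D'Souza [6] found such states on periodic lattices and studied linear stability on small networks. Emenheiser et al. [7] obtained the eigenvalues for rings with purely dispersive coupling.

Nonlinear stability on an infinite lattice was proved by Bramburger [8] for weakly coupled oscillators whose linearized phase equation decays like the heat equation. For the continuous CGL equation, Bukieda [9] used differences of group velocities to treat waves with three critical wave vectors. The patterns of [2] are more degenerate, because their critical wave vectors fill a curve. To our knowledge, no nonlinear stability result is available for them.

Here we shift one sublattice by a phase $\psi$ and find the exact stability region, which has a nonempty interior. The criterion of [2] is the part of its boundary where $\psi=0$. Inside this region we prove that small localized perturbations of any defect-free pattern, periodic or not, decay almost like $t^{-3/4}$. The coupling need not be weak, and the proof also applies to van der Pol oscillators. On finite lattices we prove nonlinear stability of the unshifted targets and spirals, for which [2] gave numerical evidence.

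## 2 Oscillators on the Square Lattice

Let $(SW)_n$ be the sum of $W_j$ over the four neighbors of $n\in\mathbb Z^2$. The discrete CGL equation of [2] is

$$\dot W_n=-(1+ip_1)|W_n|^2W_n+p_2W_n+(p_3+ip_4)\big((SW)_n-4W_n\big).\tag{1}$$

We assume $p_2>0$, $A^2=p_2-4p_3>0$ and $(p_3,p_4)\ne(0,0)$. Put $\omega=-p_1A^2-4p_4$ and $W_n=Ae^{i\omega t}Z_n(A^2t)$. Then

$$\dot Z_n=\beta(1-|Z_n|^2)Z_n+c(SZ)_n,\tag{2}$$

where $\beta=1+ip_1$ and $c=c_r+ic_i=(p_3+ip_4)/A^2$. We write $g=\mathrm{Re}(\bar\beta c)=c_r+p_1c_i$.

We also consider the more general system

$$\dot X_n=F(X_n)+D(SX)_n,\qquad X_n\in\mathbb R^2.\tag{3}$$

Here $D$ is a constant matrix, and $F$ is analytic and odd. We assume that $\dot X=F(X)$ has a limit cycle $\Gamma(t)$ of period $T$, with Floquet exponents $0$ and $-\mu<0$. Eq. (2) takes this form for $X=e^{it}Z$, with $\Gamma=e^{it}$.

The norm of $\ell^r(\mathbb Z^2)$ is denoted by $\|\cdot\|_r$, and operator norms by $\|\cdot\|_{p\to r}$. The constant $C$ may change from line to line.

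## 3 Exact Solutions

A *pattern* is a choice of signs $s_n=\pm1$ with $Ss=0$. The single target is

$$s_n=(-1)^{\max(|n_1-1/2|,\,|n_2-1/2|)-1/2}.$$

The combined targets of [2] are further examples. So is $s_n=(-1)^{n_1}b(n_1+n_2)$ for any sequence of signs $b$.

Let $\chi_n=0$ or $1$ according as $n_1+n_2$ is even or odd. All neighbors of a site have the same parity. Therefore, for every $\tau$,

$$X_n^0(t)=s_n\Gamma(t+\tau\chi_n)\tag{4}$$

satisfies $SX^0=0$ and solves Eq. (3). This is the phase freedom of [4–6]. For Eq. (1), with $\tau=\psi$, it gives

$$W_n^0(t)=As_ne^{i(\omega t+\psi\chi_n)}.\tag{5}$$

The defect-free solutions of [2] are those with $\psi=0$.

## 4 Linear Stability of Solutions

Substituting $Z_n=e^{i\psi\chi_n}(s_n+w_n)$ into Eq. (2) and linearizing, we have

$$\dot w_n=-\beta(w_n+\bar w_n)+ce^{\pm i\psi}(Sw)_n,$$

with the upper sign at even sites. The pattern has dropped out.

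On a plane wave, $S$ acts as multiplication by

$$\kappa=2\cos k_1+2\cos k_2\in[-4,4].$$

We allow independent amplitudes of $(w,\bar w)$ on the two sublattices and set

$$B=\begin{pmatrix}\lambda+\beta&\beta\\ \bar\beta&\lambda+\bar\beta\end{pmatrix},\qquad C_\pm=\mathrm{diag}\,(ce^{\pm i\psi},\bar ce^{\mp i\psi}).$$

The spectrum consists of the roots $\lambda$ of

$$P=\det\begin{pmatrix}B&-\kappa C_+\\-\kappa C_-&B\end{pmatrix}
=(\det B)^2-\kappa^2|c|^4\,\mathrm{tr}(C_+^{-1}BC_-^{-1}B)+|c|^4\kappa^4 .$$

Here $\det B=\lambda^2+2\lambda$, and

$$|c|^4\,\mathrm{tr}(C_+^{-1}BC_-^{-1}B)=\bar c^2(\lambda+\beta)^2+c^2(\lambda+\bar\beta)^2+2|\beta c|^2\cos2\psi .$$

Hence

$$P=(\lambda^2+2\lambda+|c|^2\kappa^2)^2-4\kappa^2\big[(c_r\lambda+g)^2-|\beta c|^2\sin^2\psi\big].\tag{6}$$

For $c_r=0$ the roots have the form found for rings in [7].

Put $\sigma=|\beta c|^2\sin^2\psi-g^2$ and $h=|c|^2-2c_rg$, so that $h+g^2=|\beta|^2c_i^2$. Then $P=\lambda^4+4\lambda^3+a_2\lambda^2+a_3\lambda+a_4$, with

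$$a_2=4+(2|c|^2-4c_r^2)\kappa^2,\qquad a_3=4h\kappa^2,\qquad a_4=\kappa^2(4\sigma+|c|^4\kappa^2).$$

By the Routh-Hurwitz criterion, all roots have negative real parts exactly when $a_3$, $a_4$ and $\Delta=4a_2a_3-a_3^2-16a_4$ are positive. Expansion gives

$$\Delta=64\kappa^2\big[h-\sigma-\kappa^2c_r^2(h+g^2)\big]
=64\kappa^2|\beta|^2\big[c_i^2(1-\kappa^2c_r^2)-|c|^2\sin^2\psi\big].$$

The two requirements $\sigma>0$ and $\Delta|_{\kappa=4}>0$ read

$$\boxed{\ \frac{(p_3+p_1p_4)^2}{1+p_1^2}<(p_3^2+p_4^2)\sin^2\psi<p_4^2\Big(1-\frac{16p_3^2}{A^4}\Big)\ }\tag{7}$$

They imply $h>\sigma>0$. Thus all roots have negative real parts for $0<|\kappa|\le4$.

At $\kappa=0$ the roots are $0,0,-2,-2$. Setting $\lambda=\kappa z$, we have

$$P/4\kappa^2=z^2+\sigma+\kappa(z^3+hz)+O(\kappa^2).$$

For $\sigma\neq0$ the two small roots are therefore

$$\lambda_\pm=\pm i\sqrt\sigma\,\kappa-\tfrac12(h-\sigma)\kappa^2+O(\kappa^3).\tag{8}$$

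If the left inequality of (7) is strictly reversed, then $\sigma<0$ and Eq. (8) gives a growing mode. If the right one is strictly reversed, then $\Delta<0$ at $\kappa=4$. This also gives a growing mode, because by continuity $\Delta\ge0$ whenever all roots lie in the closed left half plane.

An equilibrium of a smooth differential equation in a Banach space is unstable if its linearization has spectrum with positive real part [10, Sec. 5.1]. So in both cases the solution (5) is nonlinearly unstable in $\ell^2$.

## 5 Nonlinear Stability of Solutions

For the general system (3), plane-wave perturbations of (4) obey

$$\dot\xi_0=F'(\Gamma(t))\xi_0+\kappa D\xi_1,\qquad
\dot\xi_1=F'(\Gamma(t+\tau))\xi_1+\kappa D\xi_0.\tag{9}$$

We assume the following property, which Section 4 establishes for the CGL equation under (7).

**(H)** All Floquet exponents of Eq. (9) have negative real parts for $0<|\kappa|\le4$. The two that vanish at $\kappa=0$ are $\lambda_\pm=\pm i\nu\kappa-d\kappa^2+O(\kappa^3)$, with $\nu>0$ and $d>0$.

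There is no spectral gap, since $\lambda_\pm$ vanish on the whole curve $\cos k_1+\cos k_2=0$. To control the quadratic terms we need both the damping $d$ and the dispersion $\nu$.

**Equation for the perturbation.** Near $\Gamma$ there are analytic coordinates $X=\Phi(\theta,r)$, periodic in $\theta$ and with $\Phi(\theta,0)=\Gamma(\theta)$, in which $\dot X=F(X)$ becomes $\dot\theta=1$, $\dot r=-\mu r$ [11]. They are obtained by linearizing the time-$T$ map on one isochron and transporting that coordinate with the flow. We write

$$X_n=s_n\Phi\big((t+\tau\chi_n,0)+s_nv_n\big),\qquad v_n\in\mathbb R^2 .$$

Since $F$ is odd, Eq. (3) becomes exactly

$$\dot v_n=Mv_n+(\Phi')^{-1}D(SX)_n,\qquad M=\mathrm{diag}(0,-\mu),$$

where $\Phi'$ is evaluated at the same argument as $\Phi$.

Let $J_\chi(t)=\Phi'(t+\tau\chi,0)$. Then $X_n=X_n^0+J_{\chi_n}v_n+Q_n$ with a quadratic remainder $Q_n$. A superscript $(\chi)$ will denote restriction to the sites of parity $\chi$. Using $SX^0=0$, we get

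$$\dot v^{(0)}=Mv^{(0)}+J_0^{-1}DJ_1Sv^{(1)}+S\big(J_0^{-1}DQ^{(1)}\big)+N^{(0)},\tag{10}$$

and the same equation with $0$ and $1$ exchanged. While $\|v\|_\infty$ is small,

$$|Q_n|\le C|v_n|^2,\qquad |N_n|\le C|v_n|\,|(SX)_n|,\qquad \|SX\|_2\le C(\|Sv\|_2+\|Q\|_2).\tag{11}$$

The constants do not depend on the pattern.

We identify $v$ with the four-component field $(v^{(0)},v^{(1)})$. The propagator $G(t,t')$ of the linear part is then a Fourier multiplier and commutes with $S$. Its symbol is the propagator of Eq. (9), up to the periodic change of variables $\xi_\chi=J_\chi v^{(\chi)}$. Thus

$$v(t)=G(t,0)v(0)+\int_0^t\big[G(t,t')N(t')+SG(t,t')\tilde Q(t')\big]dt',\tag{12}$$

with $\|\tilde Q\|_2\le C\|Q\|_2$.

**Decay of the propagator.** At $\kappa=0$ the Floquet multiplier $1$ is double and semisimple. On the corresponding spectral subspace for small $\kappa$, the monodromy matrix is therefore $I+\kappa B_1(\kappa)$ in an analytic basis. By (H), $B_1(0)$ has the distinct eigenvalues $\pm i\nu T$. Hence $\lambda_\pm$ and their eigenprojections are analytic near $\kappa=0$.

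Put $u=t-t'$, and choose $\kappa_0\le1/2$ so small that this analyticity and $\mathrm{Re}\,\lambda_\pm\le-d\kappa^2/2$ hold for $|\kappa|\le\kappa_0$. The symbol of $G$ is the sum of a remainder and two terms of the form

$$f(\kappa)=m(\kappa;t,t')\,e^{u\lambda_\pm(\kappa)}.$$

Here $m$ is smooth and supported in $|\kappa|\le\kappa_0$, with $\kappa$-derivatives bounded uniformly in $t,t'$.

By (H) and compactness, the remainder decays exponentially in $u$, uniformly in $\kappa$. It therefore does so in every norm $\|\cdot\|_{p\to r}$ with $p\le2\le r$. It remains to treat $f$ for $u\ge1$, and we take the upper sign.

Since $\kappa=4\cos\frac{k_1+k_2}2\cos\frac{k_1-k_2}2$, the set $|\kappa|\le x$ has area at most $Cx\log(2+1/x)$. We also have $|f|\le Ce^{-du\kappa^2/2}$. With $L_u=\log(2+u)$, Parseval's identity gives, for $j=0,1,2$,

$$\begin{aligned}
\|S^jG\|_{2\to2}&\le C(1+u)^{-j/2},\\
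\|S^jG\|_{1\to2}+\|S^jG\|_{2\to\infty}&\le CL_u(1+u)^{-1/4-j/2}.
\end{aligned}\tag{13}$$

Next we use the dispersion. The $j$-th derivative of $e^{-i\nu u\kappa}f(\kappa)$ is bounded by $Cu^{j/2}e^{-du\kappa^2/4}$. Fourier inversion in $\kappa$ then gives

$$f(\kappa)=\int b(\xi)e^{i(\nu u+\xi)\kappa}d\xi,\qquad |b(\xi)|\le Cu^{-1/2}(1+|\xi|/\sqrt u)^{-3}.\tag{14}$$

The exponential factorizes in $k_1$ and $k_2$, as for the discrete Schrödinger equation [12].

Take a smooth function $0\le\phi\le1$ that vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. For $0<\delta\le1/8$, split $f=f_1+f_2$ with

$$f_1=f\,\phi(\delta^{-1}\cos k_1)\,\phi(\delta^{-1}\cos k_2).$$

Let $K_1$ and $K_2$ be the lattice kernels of $f_1$ and $f_2$.

Van der Corput's lemma [13, Ch. VIII] bounds $\int e^{i\varphi}\alpha\,dk$ over an interval by $C(\min|\varphi''|)^{-1/2}(\sup|\alpha|+\int|\alpha'|)$. Hence, uniformly in the integer $n$,

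$$\Big|\int_{-\pi}^{\pi}e^{i(2x\cos k+nk)}\phi(\delta^{-1}\cos k)\,dk\Big|\le C(|x|\delta)^{-1/2}.$$

We apply this in both variables to the part $|\xi|\le\nu u/2$ of Eq. (14). The other part has $\int|b|\,d\xi\le C/u$. Together with Parseval's identity, this yields

$$\|K_1\|_\infty\le C(u\delta)^{-1},\qquad \|K_1\|_2\le CL_uu^{-1/4}.$$

On the support of $f_2$, one of the cosines, say $\cos k_1$, has modulus at most $2\delta$. Since $|\kappa|\le1/2$, we then have $|\cos k_2|\le1/2$ and $|\partial\kappa/\partial k_2|\ge1$. Integrating first in $k_2$ gives $\int(|f_2|+|f_2|^2)\,dk\le C\delta u^{-1/2}$. Therefore

$$\|K_2\|_\infty\le C\delta u^{-1/2},\qquad \|K_2\|_2\le C\delta^{1/2}u^{-1/4}.$$

Applying $\|K\|_4^2\le\|K\|_2\|K\|_\infty$ to each piece separately, we get

$$\|K_1+K_2\|_4\le CL_u\big(\delta^{-1/2}u^{-5/8}+\delta^{3/4}u^{-3/8}\big).$$

We choose $\delta=u^{-1/4}/8$ for the supremum norm and $\delta=u^{-1/5}/8$ for the $\ell^4$ norm. The result is

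$$\|G\|_{1\to\infty}\le C(1+u)^{-3/4},\qquad \|G\|_{1\to4}\le CL_u(1+u)^{-21/40}.\tag{15}$$

Interpolation between the $\ell^2$ and $\ell^\infty$ bounds would give only $1/2$ in place of $21/40$. The excess over $1/2$ is what makes the nonlinear terms integrable in time.

**Nonlinear estimate.** Fix a small $\varepsilon>0$ and put

$$\frac1p=1-\varepsilon,\qquad \vartheta=1-2\varepsilon-\varepsilon^2,\qquad
(\gamma_2,\gamma_4,\gamma_\infty)=\Big(\frac14,\frac{21}{40},\frac34\Big).$$

We apply the Riesz-Thorin theorem to (13) and (15), using also $\|G\|_{2\to r}\le\|G\|_{2\to2}$. The term $\varepsilon^2$ absorbs the logarithms. For $r=2,4,\infty$ we obtain

$$\begin{aligned}
\|G\|_{p\to r}+\|SG\|_{2\to r}&\le C(1+u)^{-\vartheta\gamma_r},\\
\|SG\|_{p\to2}+\|S^2G\|_{2\to2}&\le C(1+u)^{-1/2-\vartheta/4}.
\end{aligned}\tag{16}$$

For $\|SG\|_{2\to r}$, the exponents supplied by (13) are $1/2$, $5/8$ and $3/4$ up to logarithms, and each exceeds $\vartheta\gamma_r$.

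Eq. (10) has a local solution in $\ell^1$. Along it define the continuous functions

$$E(t)=\sup_{0\le t'\le t}(1+t')^{1+\varepsilon/20}\big(\|N(t')\|_p+\|Q(t')\|_2\big),\qquad Y(t)=\|v(0)\|_1+E(t).$$

For $0\le\gamma\le1$,

$$\int_0^t(1+t-t')^{-\gamma}(1+t')^{-1-\varepsilon/20}dt'\le C(1+t)^{-\gamma}.$$

So (11), (12) and (16) give

$$\|v(t)\|_r\le CY(1+t)^{-\vartheta\gamma_r},\qquad \|SX(t)\|_2\le CY(1+t)^{-1/2-\vartheta/4}.\tag{17}$$

We insert these bounds into (11). By Hölder's inequality,

$$\|Q\|_2\le C\|v\|_4^2\le CY^2(1+t)^{-21\vartheta/20},$$

$$\|N\|_p\le C\|v\|_2^{1-4\varepsilon}\|v\|_4^{4\varepsilon}\|SX\|_2\le CY^2(1+t)^{-1/2-\vartheta(1/2+11\varepsilon/10)}.$$

The two decay exponents are $21/20+O(\varepsilon)$ and $1+\varepsilon/10+O(\varepsilon^2)$. Both exceed $1+\varepsilon/20$ for small $\varepsilon$. Hence

$$E(t)\le C\big(\|v(0)\|_1+E(t)\big)^2,\qquad E(0)\le C\|v(0)\|_1^2 .$$

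If $\|v(0)\|_1$ is small, continuity implies $E(t)\le\|v(0)\|_1$ as long as the solution stays in the coordinate neighborhood. By (17), $\|v\|_\infty$ remains small, so the solution never leaves that neighborhood. There the vector field grows at most linearly in $\ell^1$, so the solution is global.

Since $|X_n-X_n^0|$ is comparable to $|v_n|$, we have proved the following.

**Theorem 1.** *Assume (H). For every $\eta>0$ there are $\epsilon_0,C>0$, independent of the pattern $s$, with this property. If $\epsilon=\|X(0)-X^0(0)\|_1\le\epsilon_0$, then the solution of Eq. (3) exists for all $t\ge0$, and*

$$\|X(t)-X^0(t)\|_2\le C\epsilon(1+t)^{-1/4+\eta},\qquad
\|X(t)-X^0(t)\|_\infty\le C\epsilon(1+t)^{-3/4+\eta}.$$

*In particular, every solution (5) of the discrete CGL equation is stable in this sense when (7) holds. It is unstable in $\ell^2$ when either inequality in (7) is strictly reversed.*

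A shift satisfying (7) exists exactly when

$$(p_3+p_1p_4)^2<(1+p_1^2)\,p_4^2\,(1-16p_3^2/A^4).$$

For comparison, setting $\psi=0$ in (7) and allowing equalities gives

$$p_3+p_1p_4=0,\qquad A^2\ge4|p_3|,\tag{18}$$

which is the linear criterion of [2]. If (18) holds with $A^2>4|p_3|$, every sufficiently small $\psi\neq0$ satisfies (7).

As an example outside (18), take $(p_1,p_2,p_3,p_4)=(0,3,\frac14,\frac12)$. Every unshifted pattern is unstable, while every shifted pattern with $\frac15<\sin^2\psi<\frac35$ is stable.

## 6 Stability on a Lattice with Defects

We now consider Eq. (2) on a finite lattice, with the rules of [2]. In $(SZ)_n$, a neighbor missing at a defect is replaced by $Z_n$, and a neighbor beyond the boundary by $-Z_n$. Then $S$ is a real symmetric matrix with spectrum in $[-4,4]$. The targets and spirals of [2] are equilibria $Z=s$ with $s_n=\pm1$ and $Ss=0$.

Each vector in $\ker S$ gives a neutral mode, so linearization does not decide stability. We construct a Lyapunov function instead. Products of fields are taken site by site, $|\cdot|$ is the Euclidean norm, and $\langle\cdot,\cdot\rangle$ is the bilinear dot product.

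Write $Z=s\exp(\beta r+i\theta)$ with real $r,\theta$. Eq. (2) becomes

$$\dot r=1-e^{2r}+\mathrm{Re}(c\,SZ/Z),\qquad \dot\theta=\mathrm{Im}(\bar\beta c\,SZ/Z).\tag{19}$$

Decompose $s\theta=y+y'$ with $y\in\ker S$ and $y'\perp\ker S$. Put

$$\rho=sr,\quad \zeta=(\rho,y'),\quad q=S(sy^2),\quad \delta=|y|+|\zeta|,\quad \mathcal E=|\zeta|+|q| .$$

The key fact is that, for any function $\varphi$ analytic at $0$,

$$S\big(s\varphi(sy)\big)=\tfrac12\varphi''(0)\,q+O(|y||q|).\tag{20}$$

Indeed, $Ss=0$ shows that at each site the left side is $\varphi(\theta_1)+\varphi(\theta_2)-\varphi(\theta_3)-\varphi(\theta_4)$, where the $\theta_j$ are values of $sy$. Since $Sy=0$, we can write $\theta_{1,2}=m\pm\alpha_1$ and $\theta_{3,4}=m\pm\alpha_2$. The sum equals

$$\sum_{j\ge1}\frac{2\varphi^{(2j)}(m)}{(2j)!}(\alpha_1^{2j}-\alpha_2^{2j}).$$

Every term is divisible by $q_n=2(\alpha_1^2-\alpha_2^2)$, which proves (20).

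Taking $\varphi=e^{i\theta}$ in (20), we get

$$SZ=R+O(\delta\mathcal E),\qquad R=S(\beta\rho+iy')-q/2 .$$

Since $R$ lies in the range of $S$, Eq. (19) gives

$$\dot\rho=-2\rho+\mathrm{Re}(cR)+O(\delta\mathcal E),\qquad
\dot y'=\mathrm{Im}(\bar\beta cR)+O(\delta\mathcal E),\qquad
\dot y=O(\delta\mathcal E).\tag{21}$$

Taking $\varphi=\theta e^{-i\theta}$, we get $S(sy/Z)=-iq+O(\delta\mathcal E)$. Let $S^{-1}$ be the inverse of $S$ on its range. By the symmetry of $S$,

$$\begin{aligned}
\frac12\frac{d}{dt}|y|^2&=\mathrm{Im}\big[\bar\beta c\,\langle S(sy/Z),S^{-1}SZ\rangle\big]\\
&=-\langle q,S^{-1}\mathrm{Re}(\bar\beta cR)\rangle+O(\delta\mathcal E^2).
\end{aligned}\tag{22}$$

The first two equations of (21) have the form $\dot\zeta=L\zeta+L'q+O(\delta\mathcal E)$ with constant matrices $L,L'$. On $\ker S$ only $\rho$ is present, and $L=-2$. On an eigenvector of $S$ with eigenvalue $\kappa\neq0$, $L$ is a $2\times2$ matrix with trace $2c_r\kappa-2$ and determinant $|c|^2\kappa^2-2g\kappa$. So all eigenvalues of $L$ have negative real parts exactly when

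$$p_3\kappa<A^2,\qquad (p_3^2+p_4^2)\kappa^2>2A^2(p_3+p_1p_4)\kappa\tag{23}$$

for every nonzero eigenvalue $\kappa$ of $S$. A strict reversal of either inequality gives a growing mode.

Assume (23), and put $\tilde\zeta=\zeta+L^{-1}L'q$. Then $\mathcal E$ is comparable to $|\tilde\zeta|+|q|$. Since $\dot q=O(|y||\dot y|)$, we have

$$\dot{\tilde\zeta}=L\tilde\zeta+O(\delta\mathcal E).$$

At $\tilde\zeta=0$ the leading terms of (21) vanish, which means $cR=2\beta\rho$. Dividing by $c$ and taking real parts gives $(S-2g/|c|^2)\rho=q/2$. The leading term of (22) is then

$$-|\beta c|^2\sum_{\kappa\ne0}\frac{|q_\kappa|^2}{|c|^2\kappa^2-2g\kappa}\le-c_0|q|^2 ,$$

where $q_\kappa$ is the component of $q$ in the eigenspace of $\kappa$. The denominators are the determinants found above, so (23) gives $c_0>0$.

Choose a positive definite quadratic form $H(\tilde\zeta)$ whose derivative along $\dot{\tilde\zeta}=L\tilde\zeta$ is $-|\tilde\zeta|^2$. For $\Lambda>0$, the function $V=\frac12|y|^2+\Lambda H(\tilde\zeta)$ is comparable to $\delta^2$ near the equilibrium, and

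$$\dot V\le-c_0|q|^2+C|q||\tilde\zeta|-\Lambda|\tilde\zeta|^2+C(1+\Lambda)\delta\mathcal E^2 .$$

Taking first $\Lambda$ large and then $\delta$ small, we obtain $\dot V\le-c_1\mathcal E^2$ with $c_1>0$.

This proves Lyapunov stability, and LaSalle's invariance principle gives $\mathcal E\to0$. Where $\mathcal E=0$ we have $|Z_n|=1$ and, by (20), $SZ=0$. We arrive at the following criterion.

**Theorem 2.** *On a finite lattice with any set of defects, every exact solution $W_n=As_ne^{i\omega t}$ with $s_n=\pm1$ and $Ss=0$ is Lyapunov stable if (23) holds. Nearby solutions approach the set of exact solutions with $|W_n|=A$ and $SW=0$. The solution is unstable if an inequality in (23) is strictly reversed for some eigenvalue.*

On each such lattice, (23) defines an open set of parameters. This set contains all of (18). To see this, note that for real $f$ the form $\langle f,(4-S)f\rangle$ is the sum of $(f_j-f_n)^2$ over bonds and of $2f_n^2$ over boundary terms. Hence $\kappa<4$ when the lattice is connected, and (23) follows from (18) for $p_3\ge0$. For $p_3<0$ it follows because $A^2>4|p_3|$.

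## 7 Van der Pol's Oscillators

The second system of [2] is

$$\dot x_n=y_n+ax_n-\frac a3x_n^3+D_x\big((S-4)x\big)_n,\qquad
\dot y_n=-x_n+D_y\big((S-4)x\big)_n.\tag{24}$$

It has the form (3) when $a>4D_x$ and $1+4D_y>0$. For every $a>0$, Theorem 1 therefore derives nonlinear stability from property (H) of the four-dimensional system (9). We verify (H) for small $a$, with $D_x=ad_x$ and $D_y=ad_y$, where $d_x<1/4$ and $d_y$ are fixed.

Putting $x_n-iy_n=2W_ne^{it}$, we have

$$\dot W_n=\frac a2e^{-it}\Big[x_n-\frac13x_n^3+(d_x-id_y)\big((S-4)x\big)_n\Big].$$

Its average is Eq. (1) in the time $at/2$, with $(p_1,p_2,p_3,p_4)=(0,1,d_x,-d_y)$. Suppose that these values and $\psi$ satisfy (7).

By Poincaré's perturbation theorem [14, Ch. 14], the cycle $\Gamma$ and its frequency $\Omega=1+a\omega/2+O(a^2)$ are analytic in $a$ near $0$. In the frame rotating with frequency $\Omega$, the cycle is $W=A+O(a)$. We take $\tau=\psi/\Omega$.

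In this frame the coefficients of Eq. (9) are $O(a)$, so its monodromy matrix is $\mathcal M=I+O(a)$. Thus

$$\mathcal B(\kappa,a)=\frac{2}{aTA^2}\log\mathcal M$$

is analytic up to $a=0$. There it equals the averaged matrix, whose characteristic polynomial is (6).

For every small $a$, the matrix $\mathcal B(0,a)$ has a semisimple double zero, coming from the phases of two uncoupled cycles. As in Section 5, its two small eigenvalues are therefore $\kappa z_\pm(\kappa,a)$. The $z_\pm$ are analytic, close to $\pm i\sqrt\sigma$, and complex conjugate for real $\kappa$.

The change $\xi_1\to-\xi_1$ shows that the spectrum is even in $\kappa$, so $z_+(-\kappa,a)=-\overline{z_+(\kappa,a)}$. Hence $\mathrm{Re}\,z_+$ is odd in $\kappa$ and $\mathrm{Im}\,z_+$ is even. The small eigenvalues thus have the form required in (H), and

$$\mathrm{Re}(\kappa z_\pm)=-\kappa^2d(\kappa,a)$$

with $d$ continuous and $d(0,0)=(h-\sigma)/2>0$.

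This proves (H) on an interval $|\kappa|\le\kappa_0$ independent of small $a$, since the other two eigenvalues remain near $-2$. For $\kappa_0\le|\kappa|\le4$ it follows from Section 4 by compactness. We obtain the following.

**Theorem 3.** *Fix $d_x<1/4$, $d_y$ and $\psi$ such that*

$$d_x^2<(d_x^2+d_y^2)\sin^2\psi<d_y^2\Big(1-\frac{16d_x^2}{(1-4d_x)^2}\Big).$$

*For all sufficiently small $a>0$, every solution (4) of Eq. (24) on $\mathbb Z^2$, with $D_x=ad_x$, $D_y=ad_y$ and $\tau=\psi T/2\pi$, is nonlinearly stable with the decay rates of Theorem 1.*

## 8 Conclusions

A phase shift between the sublattices replaces the equality required in [2] by the open condition (7). Under this condition all defect-free patterns are nonlinearly stable on the infinite lattice, with constants that do not depend on the pattern. The same holds for weakly nonlinear van der Pol oscillators. On finite lattices, the original targets and spirals are nonlinearly stable under (23). Both (7) and (23) are sharp up to the cases of equality.

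We have not settled those cases of equality, which include $\psi=0$ on the infinite lattice. Spirals on the infinite lattice, and an explicit form of (H) for strongly nonlinear van der Pol oscillators, also remain open.

## References

1. I. S. Aranson and L. Kramer, Rev. Mod. Phys. **74** (2002) 99.
2. T. Yokoi, H. Yamada and K. Nozaki, *Exact phase solutions of nonlinear oscillators on two-dimensional lattice*, arXiv:nlin/0309009.
3. Y. Wang and M. Golubitsky, Nonlinearity **18** (2005) 631.
4. J. C. Alexander and G. Auchmuty, Arch. Rational Mech. Anal. **93** (1986) 253.
5. J. C. Alexander and B. Fiedler, *Global decoupling of coupled symmetric oscillators*, in *Differential Equations*, Lecture Notes Pure Appl. Math. 118 (Dekker, 1989).
6. A. Salova and R. M. D'Souza, *Decoupled synchronized states in networks of linearly coupled limit cycle oscillators*, arXiv:2006.06163.
7. J. Emenheiser, A. Salova, J. Snyder, J. P. Crutchfield and R. M. D'Souza, *Network and phase symmetries reveal that amplitude dynamics stabilize decoupled oscillator clusters*, arXiv:2010.09131.
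8. J. J. Bramburger, *Stable periodic solutions to Lambda-Omega lattice dynamical systems*, arXiv:1909.12427; see also arXiv:1805.02212.
9. E. Bukieda, *Nonlinear diffusive stability at the Eckhaus boundary in the case of short-wave destabilization*, arXiv:2612.07647.
10. D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981).
11. A. Guillamon and G. Huguet, SIAM J. Appl. Dyn. Syst. **8** (2009) 1005.
12. A. Stefanov and P. G. Kevrekidis, Nonlinearity **18** (2005) 1841.
13. E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993).
14. E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations* (McGraw-Hill, 1955).
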